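\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mloc}{\mathbb{M}^{\rm loc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}

\begin{document}
\title[Equations for orthogonal local models]{Equations for orthogonal local models of arbitrary parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
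We give explicit equations for the local models attached to an orthogonal group and its quadric of isotropic lines, for every parahoric subgroup and every residue characteristic. Wildly ramified quadratic spaces are included. An affine chart which meets every orbit is, up to an affine space factor, a hypersurface in a ladder determinantal scheme. This extends a theorem of Zachos for one lattice and odd residue characteristic. We also present the whole local model as a torus quotient of an explicit complete intersection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At a prime of parahoric level, the singularities of a Shimura variety are governed by a flat degeneration of a flag variety, its local model. Pappas and Zhu \cite{PZ} constructed local models for tamely ramified groups. Scholze and Weinstein \cite{SW} proposed a characterization that makes sense for all groups, and the existence of these models was proved in \cite{AGLR}. Both definitions take a closure inside an affine Grassmannian, and neither provides equations.

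We consider the local models of the Shimura varieties for spinor similitude groups of signature $(d-2,2)$. Let $p$ be any prime, $F/\Q_p$ a finite extension, and $(V,q)$ a nondegenerate quadratic space over $F$ of dimension $d\geq 3$. Let $K$ be a parahoric subgroup of $\SO(V)(F)$, and let $\Mloc$ be the local model for $K$ and the geometric cocharacter $\mu(t)={\rm diag}(t,1,\ldots,1,t^{-1})$. It is a model over $\CO_F$ of the quadric $Q\subset\mathbb P(V)$. When $F=\Q_p$ and $p>2$, the Kisin--Pappas integral models \cite{KP} of these Shimura varieties are \'etale locally isomorphic to $\Mloc$.

Suppose that $p$ is odd and that $K$ is the connected stabilizer of one vertex lattice. Zachos \cite{Za} proved that, after an unramified base change, a neighborhood of the worst point of $\Mloc$ is a quadric hypersurface in the scheme of matrices of rank at most one. Pappas and Zachos \cite{PaZa} used this to construct regular models. The almost self-dual case appears earlier in \cite{MP} and \cite{HPR}. The semi-stable cases, one of which is due to Faltings, are treated in \cite{HPR}. For $d\leq 6$ further equations come from exceptional isomorphisms, as in \cite{dJ}. Among recent works, \cite{YZZ1} and \cite{YZZ2} deal with the cocharacters attached to maximal isotropic subspaces, and \cite{LRVW} describes local models as v-sheaves.

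In this paper we find equations for all $K$, all $p$ and all $V$, over $\CO_F$ itself. To state them we need some notation. As we recall in Subsection \ref{forms}, there are an integer $m\geq0$ and coordinates $x=(x_{-m},\ldots,x_{m+1})$ on $V$, with column vectors $x_a\in F^{n_a}$, such that
\begin{equation}\label{normal}
q(x)=q_0(x_0)+\sum_{i=1}^m x_{-i}^tx_i+\pi q_{m+1}(x_{m+1})+\pi\, x_0^tEx_{m+1},
\end{equation}
and such that $K$ is the connected stabilizer of the lattices
\[
\Lambda_j=\{x\mid x_a\in \CO_F^{n_a}\text{ for }a\geq -j,\ \ x_a\in\pi\CO_F^{n_a}\text{ for }a<-j\},\qquad 0\leq j\leq m.
\]
Here $n_{-i}=n_i\geq1$ for $1\leq i\leq m$, while $n_0,n_{m+1}\geq0$. The forms $q_0$, $q_{m+1}$ are nondegenerate over $\CO_F$, and we choose integral matrices $S_0$, $S_{m+1}$, not necessarily symmetric, with $q_a(z)=z^tS_az$. The matrix $E$ is integral. One can take $E=0$ unless $p=2$ and $n_0$, $n_{m+1}$ are both odd. If $m=0$ and $n_0n_1=0$, then $K$ is hyperspecial and $\Mloc$ is a smooth quadric. We leave this case aside throughout.

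Assume first that $n_0,n_{m+1}\geq1$. This covers the Iwahori subgroups, for which we can take $n_1=\cdots=n_m=1$ and $n_0,n_{m+1}\in\{1,2\}$. Consider the square matrices
\[
Z=\begin{pmatrix}
0&Z_{01}&Z_{02}&\cdots&Z_{0,m+1}\\
&0&Z_{12}&\cdots&Z_{1,m+1}\\
&&\ddots&\ddots&\vdots\\
&&&0&Z_{m,m+1}\\
&&&&0
\end{pmatrix},\qquad
\widetilde Z=Z(1+Z)^{-1}=Z-Z^2+\cdots,
\]
where $Z_{il}$ is an $n_i\times n_l$ block of variables. For $0\leq j\leq m$, let $Z^{(j)}$ be the rectangular submatrix $(Z_{il})_{i\leq j<l}$, and let $\wedge^2Z^{(j)}$ be the set of its $2\times2$ minors. The ring
\[
D=\CO_F[Z]/(\wedge^2Z^{(0)},\ldots,\wedge^2Z^{(m)})
\]
is a one-sided ladder determinantal ring (see \cite{Co}). Set
\[
f=\Tr\big(S_0\,Z_{0,m+1}\,S_{m+1}\,\widetilde Z_{0,m+1}^{\,t}\big),\qquad
w=1+\Tr\big(E\,\widetilde Z_{0,m+1}^{\,t}\big).
\]

\begin{Theorem}\label{thmA}
Suppose that $n_0,n_{m+1}\geq1$. The closed orbit in the special fiber of $\Mloc$ is a single point. It has an open neighborhood $U=\Spec(R)$, in which it is the origin, with
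\[
R=D[w^{-1}]/(f+\pi w).
\]
In particular, $R=D/(f+\pi)$ when $E=0$.
\end{Theorem}

When $n_0$ or $n_{m+1}$ vanishes, a chart around a point of the closed orbit is either semi-stable or the product of an affine space with a hypersurface of the same shape. See Theorem \ref{thmrest}.

For $m=0$ and $p$ odd we have $\widetilde Z=Z$, and we recover the theorem of \cite{Za}. For another example take $q_0(z)=z^2$, $q_2(z)=z_1z_2$ and $m=n_1=1$. If we write $Z_{01}=-c$, $Z_{12}=(b,a)$ and $Z_{02}=(x,-y-ac)$, the relations become
\[
xy=\pi,\qquad ax+by+abc=0.
\]
These are the equations found by de Jong \cite{dJ} for the Siegel threefold of Iwahori level.

Our second result describes the entire local model.

\begin{Theorem}\label{thmB}
Let $C$ be the multigraded complete intersection defined by the relations \eqref{C1}--\eqref{C4}, and let $\chi$ be the degree defined in Subsection \ref{homog}. For all values of $n_0$ and $n_{m+1}$,
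\[
\Mloc\cong\Proj\Big(\bigoplus_{n\geq0}C_{n\chi}\Big).
\]
Thus $\Mloc$ is a GIT quotient of $\Spec(C)$ by a split torus.
\end{Theorem}

The equations give a short proof of the following statement. Put $\sigma(0)=\sigma(1)=0$, $\sigma(2)=2$, and $\sigma(n)=1$ for $n\geq3$.

\begin{Theorem}\label{thmC}
The geometric special fiber of $\Mloc$ is reduced and Cohen--Macaulay, and it has $2m+\sigma(n_0)+\sigma(n_{m+1})$ irreducible components. If $n_0,n_{m+1}\geq1$, its tangent space at the closed orbit has dimension $\sum_{0\leq i<l\leq m+1}n_in_l$.
\end{Theorem}

Reducedness, the Cohen--Macaulay property and the parametrization of the components are known for much more general local models, see \cite{PZ}, \cite{HRi}, \cite{AGLR} and \cite{HSY}. We do not assume that the special fiber is reduced or Cohen--Macaulay, and we also obtain generators for the ideals of the components. The last assertion shows that no variable in Theorem \ref{thmA} is superfluous.

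Let us explain the method. In place of the lattices over a polynomial ring used in \cite{Za}, we work with rational functions on $Q$. The chart is
\[
Z_{il}=x_ix_{-l}^t/\theta_i,\qquad\text{where}\quad \theta_j=q_0(x_0)+\sum_{i=1}^{j}x_{-i}^tx_i,\quad x_{-m-1}=\pi x_{m+1}.
\]
The ring $C$ arises by factoring $\pi$ into new variables $\delta_a$ and dividing the $x_a$ and the $\theta_j$ by monomials in them. For one lattice, such a factorization of $\pi$ is used for the linked quadric in \cite[\S3]{PaZa}. It is the additional division of the $\theta_j$ that produces the local model. To prove this, we use the spin representation, as in the Kuga--Satake construction \cite{MP}. It gives a finite map from $\Mloc$ to a product of Grassmannians and quadrics, and we compute its coordinates.

Section \ref{prelim} contains the background and the computation in the Clifford algebra. In Section \ref{chart} we define $C$ and the chart. For $n_0,n_{m+1}\geq1$, we bring the chart to ladder form in Section \ref{reduction} and study its special fiber in Section \ref{special}. The comparison with $\Mloc$ is made in Section \ref{comparison}, and Section \ref{remaining} treats the cases with $n_0n_{m+1}=0$.

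\smallskip
{\bf Notation:} We fix a uniformizer $\pi$ of $\CO_F$, with $\val(\pi)=1$. The completed maximal unramified extension of $F$ is $\breve F$, with integers $\CO$ and residue field $k$. We put $\langle x,y\rangle=q(x+y)-q(x)-q(y)$. A quadratic form over $\CO_F$ is \emph{nondegenerate} if, over $k$, the radical of its bilinear form contains no nonzero isotropic vector. Over $k$, such a form in $n$ variables is a square if $n=1$, a product of two independent linear forms if $n=2$, and irreducible if $n\geq3$.

\section{Preliminaries}\label{prelim}

\subsection{Local models}
Let $G$ be a reductive group over $F$ with a parahoric group scheme $\mathcal G$, and set $\breve K=\mathcal G(\CO)$. Let $\{\mu\}$ be a minuscule conjugacy class with reflex field $F$. We use the following properties of the local model $\mathbb M_{\mathcal G,\mu}$, see \cite[Theorems 1.2 and 1.5]{AGLR} and \cite[Lecture 21]{SW}.
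\begin{itemize}
\item[(L1)] It is a flat projective $\CO_F$-scheme with an action of $\mathcal G$, whose generic fiber is the flag variety of type $\mu$. If $\mathcal G$ is reductive, it is the flag scheme of $\mathcal G$ of that type.
\item[(L2)] It is functorial in $(\mathcal G,\mu)$, and does not change on passing to the adjoint group.
\item[(L3)] Its geometric special fiber is, up to perfection, the $\mu$-admissible locus in the Witt vector affine flag variety. This gives an equivariant and functorial inclusion $\mathbb M_{\mathcal G,\mu}(k)\subset G(\breve F)/\breve K$.
\end{itemize}
By \cite[1.7]{BT1}, the functoriality applies to every homomorphism $G\to G'$ which takes $\breve K$ into $\breve K'$ and $\mu$ to $\mu'$.

The admissible locus lies in one connected component of the affine flag variety. In such a component an Iwahori subgroup has exactly one fixed point, and that point lies in every Schubert variety. Therefore:
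\begin{itemize}
\item[(L4)] A point of $\mathbb M_{\mathcal G,\mu}(k)$ which is fixed by some parahoric subgroup contained in $\breve K$ lies in the closure of every $\breve K$-orbit.
\end{itemize}

From now on $G=\GSpin(V)$, a group of units of the Clifford algebra $\Cl(V)$ which acts on $V$ by conjugation. We lift $\mu$ to $t\mapsto tee'+e'e$, where $e,e'$ is a hyperbolic pair. By (L2), $\Mloc=\mathbb M_{\mathcal G,\mu}$ for the parahoric group scheme of $G$ that corresponds to $K$. For odd $p$ this is the model of \cite{PZ}, see \cite[\S1.1]{AGLR}.

Under left multiplication on $\Cl(V)$, the cocharacter $\mu$ has weights $1$ and $0$, on $e\Cl(V)$ and $e'\Cl(V)$ respectively. The induced map of flag varieties sends an isotropic line $[x]$ to the subspace $x\Cl(V)$, which has dimension $2^{d-1}$.

\subsection{Quadratic forms}\label{forms}
Take a Witt decomposition $V=V_{\rm an}\oplus\bigoplus_{r>0}(Fe_r\oplus Fe_{-r})$, with $V_{\rm an}$ anisotropic and with hyperbolic pairs $e_r,e_{-r}$. Real numbers $\nu_r=-\nu_{-r}$ define an additive norm
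\begin{equation}\label{norm}
\alpha\Big(z+\sum_r c_re_r\Big)=\min\Big\{\tfrac12\val q(z),\ \min_r(\val(c_r)+\nu_r)\Big\},\qquad z\in V_{\rm an}.
\end{equation}
It satisfies $\val\langle x,y\rangle\geq\alpha(x)+\alpha(y)$. By \cite{BT2}, for every $p$, the building of $\SO(V)$ is the set of all these norms, and its apartments are given by the Witt decompositions. The same holds over $\breve F$, compatibly with extension of scalars. The Kottwitz homomorphism of $G$ is the valuation of the similitude character. Hence, by \cite{HR}, the parahoric subgroup of $G(\breve F)$ attached to $\alpha$ consists of the elements with unit similitude that preserve all the balls $\{\alpha\geq t\}$.

Let $\alpha$ define $K$. After rescaling and exchanging the $e_{\pm r}$, we have $0\leq\nu_r\leq\frac12$ for $r>0$. Let $t_1<\cdots<t_m$ be the values of the $\nu_r$ in $(0,\frac12)$, and let $L_{\pm i}$ be the lattice with basis the $e_{\pm r}$ for which $\nu_r=t_i$. Split the balls $\{\alpha\geq0\}$ and $\{\alpha\geq\frac12\}$ of $V_{\rm an}$ as $P_{\rm an}\oplus N_{\rm an}$ and $\pi P_{\rm an}\oplus N_{\rm an}$. The forms $q|_{P_{\rm an}}$ and $\pi^{-1}q|_{N_{\rm an}}$ are anisotropic over the finite residue field, so they are nondegenerate. Also $\langle P_{\rm an},N_{\rm an}\rangle\subset\pi\CO_F$. Put
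\[
L_0=P_{\rm an}\oplus\bigoplus_{\nu_r=0}\CO_Fe_r,\qquad
L_{m+1}=N_{\rm an}\oplus\bigoplus_{\nu_r=1/2}(\CO_Fe_r\oplus\CO_F\pi e_{-r}).
\]
In coordinates $x_a$ on the $L_a$ we obtain \eqref{normal}.

For $0\leq j\leq m$, set
\[
P_j=\bigoplus_{|a|\leq j}L_a,\qquad N_j=\bigoplus_{a>j}L_a\oplus\bigoplus_{a<-j}\pi L_a,
\]
so that $\Lambda_j=P_j\oplus N_j$, and put $\Lambda_j^+=\pi P_j\oplus N_j$. These lattices inherit bases from the $L_a$, and coordinates in them will refer to those bases. The forms $q|_{P_j}$ and $\pi^{-1}q|_{N_j}$ are nondegenerate, and $\langle P_j,N_j\rangle\subset\pi\CO_F$. In particular $\Lambda_j$ determines $\Lambda_j^+$, as the set of $z\in\Lambda_j$ for which $\pi$ divides $q(z)$ and $\langle z,\Lambda_j\rangle$. When $j$ is fixed, we write $x=x_P+x_N$ for the corresponding decomposition. Then $\theta_j=q(x_P)$.

The balls of $\alpha$ are the multiples of all the $\Lambda_j$ and $\Lambda_j^+$. Let $\alpha_j$ be the norm obtained by moving $t_i$ to $0$ for $i\leq j$ and to $\frac12$ for $i>j$. Its balls are the multiples of $\Lambda_j$ and $\Lambda_j^+$. The corresponding parahoric subgroups of $G(\breve F)$ therefore satisfy
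\begin{equation}\label{inter}
\breve K=\breve K_0\cap\cdots\cap\breve K_m.
\end{equation}
We call the index $j$ \emph{hyperspecial} if $P_j=0$ or $N_j=0$. This happens for $j=0$ when $n_0=0$, and for $j=m$ when $n_{m+1}=0$.

Unless $p=2$ and $n_0$, $n_{m+1}$ are both odd, one of the pairings $\langle\, ,\rangle|_{L_0}$ and $\pi^{-1}\langle\, ,\rangle|_{L_{m+1}}$ is perfect. We can then project the other lattice to its orthogonal complement. This makes $E=0$, and changes neither the balls nor the reductions of $q_0$ and $q_{m+1}$.

\subsection{Clifford lattices}\label{clifford}
Fix an index $j$ that is not hyperspecial, and write $P=P_j$, $N=N_j$. Put $\CO'=\CO_F[\sqrt\pi]$. The form $q$ is integral on $\Lambda'=\CO'P\oplus\pi^{-1/2}\CO'N$. Define an order and a two-sided ideal in it by
\[
A=\Cl(V)\cap\Cl(\Lambda'),\qquad J=\Cl(V)\cap\sqrt\pi\,\Cl(\Lambda').
\]
A nonzero $z\in V$ lies in $\pi^{\alpha_j(z)}\Lambda'$. So, for $z,z'\in V$,
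\begin{equation}\label{prod}
\alpha_j(z)+\alpha_j(z')\geq0\quad\Longrightarrow\quad zz'\in A.
\end{equation}
Let $\mathbf n_I$ and $\mathbf p_H$ be the ordered products of distinct basis vectors of $N$ and of $P$. The elements $\pi^{-|I|/2}\mathbf n_I\mathbf p_H$ form a basis of $\Cl(\Lambda')$. Thus $J$ has the basis
\[
\gamma_I\mathbf p_H,\qquad\text{where }\gamma_I=\pi^{1-\lceil|I|/2\rceil}\mathbf n_I.
\]
Write $J=J^+\oplus J^-$, according as $|I|$ is even or odd. Both summands have rank $2^{d-1}$, and $\pi A=J^+\oplus\pi J^-$. We also have $A\cap V=\Lambda_j$ and $J\cap V=\Lambda_j^+$. All of this is compatible with base change to $\CO$.

\begin{Lemma}\label{stab}
The stabilizer of $J\otimes\CO$ in $G(\breve F)$, for left multiplication, is $G(\breve F)\cap(A\otimes\CO)^\times$. This group equals $\breve K_j$.
\end{Lemma}

\begin{proof}
We work over $\breve F$. Choose $z\in N$ with $\val q(z)=1$. Then $\pi^{-1/2}z$ is a unit of $\Cl(\Lambda')$, so $J=Az$. The first assertion follows. An element of $G(\breve F)\cap A^\times$ normalizes $A$ and $J$, so it preserves $\Lambda_j$ and $\Lambda_j^+$. Its similitude is a unit because $A^\times$ is bounded. Hence it lies in $\breve K_j$.

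For the converse, write $\alpha_j$ in the form \eqref{norm} over $\breve F$. Now $\dim V_{\rm an}\leq2$, and $\Cl^+(V_{\rm an})$ is $\breve F$ or a ramified quadratic extension of it. By \cite[5.2]{BT1}, the group $\breve K_j$ is generated by its intersections with the maximal torus and with the root groups of this apartment. It suffices to show that these intersections lie in $A$.

A bounded element of the torus has the form $c\prod_{r>0}(c_re_re_{-r}+e_{-r}e_r)$, where $c_r\in\CO^\times$ and $c$ is an integral unit of $\Cl^+(V_{\rm an})$. The factors indexed by $r$ lie in $A$ by \eqref{prod}. If $\dim V_{\rm an}\leq1$, then $c\in\CO$. Otherwise choose $z\in V_{\rm an}$ with $q(z)$ a unit. Then $cz\in V_{\rm an}$ and $q(cz)$ is a unit, so $c=(cz)z/q(z)\in A$.

An element of a root group has the form $g=1+e_rz$, with $z$ orthogonal to $e_{\pm r}$. We have
\[
ge_{-r}g^{-1}=e_{-r}-z-q(z)e_r.
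\]
If $g$ fixes $\alpha_j$, this gives $\alpha_j(z)\geq\alpha_j(e_{-r})=-\alpha_j(e_r)$. Hence $g\in A$ by \eqref{prod}.
\end{proof}

Let $Y_j$ be the Grassmannian of direct summands of $J$ of rank $2^{d-1}$. Let $Y_j^\circ$ be the affine space of graphs of maps $J^+\to J^-$, with the matrix entries as coordinates. The origin of its special fiber is the image of $\pi A$ in $J/\pi J$, so it is fixed by $\breve K_j$. Consider the matrices of rational functions on $Q$
\[
X_j=\frac{\pi x\otimes x_P}{\theta_j},\qquad B_j=\frac{\pi x_N\otimes x_P}{\theta_j},
\]
written in the bases of $\Lambda_j\otimes P$ and $N\otimes P$. Note that $B_j$ is a submatrix of $X_j$.

\begin{Lemma}\label{graph}
Let $[x]$ be the generic point of $Q$. Then $x\Cl(V)$ lies in $Y_j^\circ$. Its coordinates are $\CO_F$-linear combinations of entries of $X_j$, and every entry of $B_j$ is one of them.
\end{Lemma}

\begin{proof}
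Let $|I|$ be even. Since $x_P^2=\theta_j$, we have
\begin{equation}\label{key}
x\cdot\frac{\gamma_Ix_P\mathbf p_H}{\theta_j}
=\gamma_I\mathbf p_H+\big(x_N\gamma_I+[x_P,\gamma_I]\big)\frac{x_P\mathbf p_H}{\theta_j}.
\end{equation}
Let $W$ be the $\CO_F$-span of the $\gamma_{I'}$ with $|I'|$ odd. For $z\in N$, the element $z\gamma_I$ lies in $\pi^{3/2}\Cl(\Lambda')$ and in the odd part of $\Cl(N\otimes F)$. Hence $z\gamma_I\in\pi W$. For $z\in P$, we have
\[
[z,\gamma_I]=\sum_{i\in I}\pm\langle z,\mathbf n_i\rangle\gamma_{I\setminus\{i\}}\in\pi W.
\]
So the last term of \eqref{key} is a combination of the basis vectors of $J^-$, with coefficients that are $\CO_F$-linear in the entries of $X_j$. The $2^{d-1}$ vectors \eqref{key} are therefore independent. They span $x\Cl(V)$ and exhibit it as a graph. For $I=H=\emptyset$, the last term is $\pi x_Nx_P/\theta_j$, whose coefficients are the entries of $B_j$.
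\end{proof}

We extend the notation to a hyperspecial index $j$. Then the group scheme of $\breve K_j$ is reductive, and its local model is the smooth quadric $Y_j\subset\mathbb P(\Lambda_j)$. If $n_0=0$, let $\varepsilon_0$ be the first basis vector of $\pi L_{-1}\subset\Lambda_0$. If $n_{m+1}=0$, let $\varepsilon_m$ be the last basis vector of $L_m\subset\Lambda_m$. Let $Y_j^\circ\subset Y_j$ be the standard affine chart with origin $[\varepsilon_j]$, and let $X_j=B_j$ be the vector of affine coordinates of $[x]$ in it.

\section{An Affine Chart}\label{chart}

\subsection{Homogeneous coordinates}\label{homog}
For each $a$ with $n_a>0$, take a vector of variables $y_a=(y_{a,1},\ldots,y_{a,n_a})^t$ and a variable $\delta_a$. For each $j$ that is not hyperspecial, take a variable $\eta_j$. We put $\delta_a=1$ if $n_a=0$, and $\eta_j=0$ if $j$ is hyperspecial. Let $C$ be the quotient of $\CO_F[y,\delta,\eta]$ by the relations
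\begin{align}
q_0(y_0)&=\eta_0\delta_0,\label{C1}\\
y_{-i}^ty_i&=\eta_i\delta_{-i}-\eta_{i-1}\delta_i\qquad(1\leq i\leq m),\label{C2}\\
q_{m+1}(y_{m+1})&=-\delta_{m+1}\big(\eta_m+\delta_1\cdots\delta_m\,y_0^tEy_{m+1}\big),\label{C3}\\
\delta_{-m}\cdots\delta_{m+1}&=\pi.\label{C4}
\end{align}
Set $\Delta_a=\prod_{b>a}\delta_b$ for $-m-1\leq a\leq m+1$, so that $\Delta_{-m-1}=\pi$.

\begin{Lemma}\label{flat}
The ring $C$ is a complete intersection, flat over $\CO_F$. The substitutions
\begin{equation}\label{subst}
x_a=\Delta_ay_a,\qquad\theta_j=\Delta_j\Delta_{-j-1}\eta_j
\end{equation}
identify $C[1/\pi]$ with $\big(F[x]/(q)\big)[\delta]/(\prod_a\delta_a-\pi)$. In particular $C$ and $C\otimes\CO$ are domains.
\end{Lemma}

\begin{proof}
Start with the flat $\CO_F$-algebra $\CO_F[\delta,\eta]/(\prod_a\delta_a-\pi)$. Adjoin in turn the variables $y_0$, the pairs $(y_i,y_{-i})$, and $y_{m+1}$. Each nonempty group comes with one relation, which is a polynomial in the new variables with at least one unit coefficient. Such a polynomial is a nonzerodivisor, and the quotient is flat over the previous ring \cite[Theorem 22.6 and its Corollary]{Ma}.

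After inverting $\pi$, the $\delta_a$ are units and \eqref{subst} is a change of variables. The relations \eqref{C1}--\eqref{C3} become
\[
\theta_0=q_0(x_0),\quad\theta_i-\theta_{i-1}=x_{-i}^tx_i,\quad\theta_m+\pi q_{m+1}(x_{m+1})+\pi x_0^tEx_{m+1}=0.
\]
These say that the $\theta_j$ are the partial sums defined earlier and that $q(x)=0$.
\end{proof}

Grade $C[1/\pi]$ by the free abelian group
\[
\Xi=\Big(\Z h\oplus\bigoplus_{n_a>0}\Z\xi_a\Big)\Big/\Z\sum_a\xi_a,\qquad\deg x_a=h,\quad\deg\delta_a=\xi_a.
\]
Then $C$ is a graded subring. Put $s_j=\eta_j$ if $j$ is not hyperspecial, $s_0=y_{-1,1}$ if $n_0=0$, and $s_m=y_{m,n_m}$ if $n_{m+1}=0$. Define
\[
s=s_0\cdots s_m,\qquad\chi=\deg s,\qquad\CX=\Proj\Big(\bigoplus_{n\geq0}C_{n\chi}\Big).
\]
After inverting $\pi$, the last graded ring becomes a Veronese subring of $F[x]/(q)$. So $\CX$ is an integral, separated and flat $\CO_F$-scheme with generic fiber $Q$.

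The following divisibility in $C$ is immediate from \eqref{subst}. For every $j$,
\begin{equation}\label{div}
\begin{gathered}
\Delta_j\text{ divides the coordinates of $x_P$ in $P_j$},\\
\Delta_{-j-1}\text{ divides the coordinates of $\pi x$ in $\Lambda_j$}.
\end{gathered}
\end{equation}

\begin{Lemma}\label{action}
The action of $\breve K$ on $Q\otimes\breve F$ extends to $\CX\otimes\CO$.
\end{Lemma}

\begin{proof}
Let $g\in\breve K$ act on $x$ through $\SO(V)$, and trivially on the $\delta_a$. This preserves the grading. We show that it preserves $C\otimes\CO$.

The element $g$ preserves each lattice $\bigoplus_{b\geq a}L_b\oplus\bigoplus_{b<a}\pi L_b$. So $(gx)_a$ is $\CO$-linear in the $x_b$ with $b\leq a$ and the $\pi x_b$ with $b>a$. All of these are divisible by $\Delta_a$.

Next, $g$ preserves $\Lambda_j$ and $\Lambda_j^+$. Thus $(gx)_P=g_1x_P+g_2\pi x_N$, with integral matrices $g_1$, $g_2$, and
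\[
\theta_j(gx)-\theta_j(x)=\big(q(g_1x_P)-q(x_P)\big)+\langle g_1x_P,g_2\pi x_N\rangle+q(g_2\pi x_N).
\]
On $\Lambda_j$, the forms $q$ and $\theta_j$ agree modulo $\pi$. Since $q(gx_P)=q(x_P)$, the first term is $\pi$ times an integral quadratic form in $x_P$. By \eqref{div}, and because $\Delta_j$ divides $\Delta_{-j-1}$, all three terms are divisible by $\Delta_j\Delta_{-j-1}$. Hence so is $\theta_j(gx)$.
\end{proof}

\subsection{The affine chart}
Let $C_{(s)}$ be the part of degree zero of $C[1/s]$. It is the coordinate ring of the open subset $s\neq0$ of $\CX$, and we view it as a subring of the function field $F(Q)$.

Set all $s_j$ equal to $1$, and all the other variables equal to $0$. This solves \eqref{C1}--\eqref{C4} modulo $\pi$. (When $m=1$ and $n_0=n_2=0$, we use $n_1=d/2\geq2$.) We obtain a point $o$ of the special fiber of $\Spec(C_{(s)})$.

\begin{Lemma}\label{regular}
For every $j$, the entries of $X_j$ lie in $C_{(s)}$ and vanish at $o$.
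\end{Lemma}

\begin{proof}
If $j$ is not hyperspecial, then
\begin{equation}\label{Xj}
X_j=\eta_j^{-1}\,\frac{\pi x}{\Delta_{-j-1}}\otimes\frac{x_P}{\Delta_j},
\end{equation}
and we apply \eqref{div}. The coordinates of $x_P/\Delta_j$ are entries of $y_j$ or multiples of $\delta_j$, so they vanish at $o$.

If $n_0=0$, the coordinates of $\pi x/\Delta_{-1}$ in $\Lambda_0$ are the entries of $y_{-1}$ and some multiples of $\delta_{-1}$. One of them is $s_0$, and $X_0$ consists of the others divided by $s_0$. If $n_{m+1}=0$, the same argument applies to the coordinates of $x$ in $\Lambda_m$, which are the entries of $y_m$ and some multiples of $\delta_m$.
\end{proof}

Let $\mathcal B\subset C_{(s)}$ be the $\CO_F$-algebra generated by the entries of $B_0,\ldots,B_m$.

\begin{Proposition}\label{input}
There is an element $w\in\mathcal B$ with $w(o)=1$ such that:
\begin{itemize}
\item[(i)] $C_{(s)}[w^{-1}]=\mathcal B[w^{-1}]$;
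\item[(ii)] the geometric special fiber of $U=\Spec(C_{(s)}[w^{-1}])$ is reduced.
\end{itemize}
\end{Proposition}

We prove this by computing $U$. For $n_0,n_{m+1}\geq1$ this is done in Sections \ref{reduction} and \ref{special}, and otherwise in Section \ref{remaining}. In Section \ref{comparison} we deduce the following precise form of Theorem \ref{thmB}.

\begin{Theorem}\label{main}
The identity of $Q$ extends to an isomorphism $\Mloc\cong\CX$. The point $o$ lies in the closure of every $\breve K$-orbit in $\Mloc(k)$. If $n_0,n_{m+1}\geq1$, it is fixed by $\breve K$.
\end{Theorem}

\section{Reduction of Relations}\label{reduction}

In this section $n_0,n_{m+1}\geq1$. We first write $D$ as a ring of torus invariants, and then compare it with $C_{(s)}$.

\subsection{Step 1}
Consider the polynomial ring
\[
\CP=\CO_F[u_0,\ldots,u_m,\ v_1,\ldots,v_{m+1},\ c_1,\ldots,c_m],
\]
where $u_i$ and $v_i$ are vectors of $n_i$ variables and $c_i$ is a single variable. Grade it by $\Z\lambda_0\oplus\cdots\oplus\Z\lambda_m$, with
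\[
\deg u_i=\lambda_i,\qquad\deg v_i=-\lambda_{i-1},\qquad\deg c_i=\lambda_i-\lambda_{i-1}.
\]
Put $c_i'=c_i-v_i^tu_i$. It has the same degree as $c_i$. The first assertion below is the familiar monomial parametrization of a ladder ring.

\begin{Lemma}\label{ladder}
The assignment $Z_{il}\mapsto c_{i+1}\cdots c_{l-1}\,u_iv_l^t$ identifies $D$ with the part $\CP_0$ of degree zero. Under this identification,
\begin{gather*}
\widetilde Z_{il}=c'_{i+1}\cdots c'_{l-1}\,u_iv_l^t,\qquad w=1+c_1'\cdots c_m'\,u_0^tEv_{m+1},\\
f=q_0(u_0)\,q_{m+1}(v_{m+1})\prod_{i=1}^mc_ic_i'.
\end{gather*}
\end{Lemma}

\begin{proof}
The image of each $Z^{(j)}$ is a column times a row, so we obtain a map $D\to\CP_0$.

Take a nonconstant monomial of degree zero. Let $i$ be the least index such that $\lambda_i$ occurs in the degree of one of its factors. Some factor contributes $+\lambda_i$, and by minimality it is an entry of $u_i$. This contribution is cancelled by an entry of $v_{i+1}$ or by $c_{i+1}$. In the second case we continue with $\lambda_{i+1}$, and so on. Thus the monomial is divisible by the image of an entry of $Z$. Surjectivity follows by induction.

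Denote the variable entries of $Z$ by $z_{rt}$. If $r<r'$ and $t>t'$, then $z_{rt}$ and $z_{r't'}$ both lie in $Z^{(j)}$, where $j$ is the block containing row $r'$. So $z_{rt}z_{r't'}=z_{rt'}z_{r't}$ in $D$. This exchange increases the sum of the products $rt$ over the factors of a monomial. Hence $D$ is spanned by the monomials $z_{r_1t_1}z_{r_2t_2}\cdots$ with $r_1\leq r_2\leq\cdots$ and $t_1\leq t_2\leq\cdots$. Their images are distinct monomials of $\CP$, which proves injectivity.

The block $(i,l)$ of $Z-Z^2+\cdots$ is a sum over the subsets of $\{i+1,\ldots,l-1\}$. The term of a subset is obtained from $Z_{il}$ by replacing $c_j$ with $-v_j^tu_j$ for each $j$ in the subset. This gives the formula for $\widetilde Z_{il}$, and those for $w$ and $f$ follow.
\end{proof}

\subsection{Step 2}
Let $C'=C/(s_0-1,\ldots,s_m-1)$, graded by $\Xi'=\Xi/\sum_j\Z\deg s_j$. If the $\deg s_j$ are linearly independent, the natural map $C_{(s)}\to C'_0$ is an isomorphism. Its inverse multiplies a monomial by the unique Laurent monomial in the $s_j$ that brings its degree to zero.

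\begin{Theorem}\label{simpler}
There is an isomorphism $R\cong C_{(s)}[w^{-1}]$ which sends $Z_{il}$ to $x_ix_{-l}^t/\theta_i$, where $x_{-m-1}=\pi x_{m+1}$.
\end{Theorem}

\begin{proof}
Write $y_{-m-1}=y_{m+1}$. In $C'$ put
\[
u_i=y_i,\qquad v_l=y_{-l},\qquad c_i=\delta_{-i},\qquad\lambda_i=\deg y_i\in\Xi'.
\]
By \eqref{subst}, $\deg\eta_j=\deg y_j+\deg y_{-j-1}$. Hence $\deg v_l=-\lambda_{l-1}$ in $\Xi'$. As the relations \eqref{C1}--\eqref{C3} are homogeneous, we get
\[
\xi_0=2\lambda_0,\qquad\xi_{\pm i}=\lambda_i-\lambda_{i-1},\qquad\xi_{m+1}=-2\lambda_m.
\]
So $\lambda_0,\ldots,\lambda_m$ generate $\Xi'$. Since $\Xi$ has rank $2m+2$, they form a basis of $\Xi'$, and the $\deg s_j$ are independent.

In $C'$ the relations \eqref{C1}--\eqref{C3} read
\[
\delta_0=q_0(u_0),\qquad\delta_i=c_i',\qquad w\,\delta_{m+1}=-q_{m+1}(v_{m+1}).
\]
Once $w$ is inverted they eliminate $\delta_0,\ldots,\delta_{m+1}$, and \eqref{C4} turns into $f+\pi w=0$. Thus $C'[w^{-1}]=\CP[w^{-1}]/(f+\pi w)$. Now take parts of degree zero and apply Lemma \ref{ladder}. Finally, \eqref{subst} gives
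\[
x_ix_{-l}^t/\theta_i=\eta_i^{-1}(\Delta_{-l}/\Delta_{-i-1})\,y_iy_{-l}^t,
\]
whose image in $C'$ is $c_{i+1}\cdots c_{l-1}u_iv_l^t$.
\end{proof}

The entries of $x_ix_{-l}^t/\theta_i$ are entries of $B_i$. Hence $w\in\mathcal B$, the point $o$ is the origin $Z=0$, and Proposition \ref{input}(i) holds when $n_0,n_{m+1}\geq1$.

\section{Special Fiber}\label{special}

We keep the notation of Section \ref{reduction}, and use a bar for base change to $k$. We have $\overline R=(\overline D/(f))[w^{-1}]$. With Section \ref{remaining} in mind, we use only the following assumptions:
\begin{itemize}
\item over $k$, each of $q_0$, $q_{m+1}$ is nonzero, and is square-free if it has at least two variables;
\item if $m=0$, then $(n_0,n_1)\neq(1,1)$.
\end{itemize}
Let $\Phi\subset\overline\CP$ consist of the $c_i$, the $c_i'$, the irreducible factors of $q_0(u_0)$ if $n_0\geq2$, and the irreducible factors of $q_{m+1}(v_{m+1})$ if $n_{m+1}\geq2$. We take factors up to scalars. These are pairwise coprime irreducible homogeneous polynomials. For $\phi\in\Phi$, put $\mathfrak p_\phi=\phi\overline\CP\cap\overline D$, a prime ideal of $\overline D$.

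\begin{Proposition}\label{reduced}
The ring $\overline D/(f)$ is reduced and Cohen--Macaulay. Its minimal primes correspond bijectively to $\Phi$, through $\phi\mapsto\mathfrak p_\phi$.
\end{Proposition}

\begin{proof}
By Lemma \ref{ladder}, $\overline D$ is the ring of invariants of a torus acting on a polynomial ring. It is a Cohen--Macaulay domain by \cite{Ho}. Since $f\neq0$, the quotient $\overline D/(f)$ is Cohen--Macaulay.

We claim that $f\overline D=\bigcap_\phi\mathfrak p_\phi$. Let $g\in\overline D$ be divisible by every $\phi\in\Phi$. Up to a scalar, $f$ is the product of the $\phi$, multiplied by $u_0^2$ if $n_0=1$ and by $v_{m+1}^2$ if $n_{m+1}=1$. Suppose that $n_0=1$. In a monomial of degree zero, the exponent of $u_0$ equals the total degree in the variables $v_1$, $c_1$. For the monomials of $g$ this total degree is at least two, because $g$ is divisible by $c_1c_1'$ if $m\geq1$, and by $q_1(v_1)$ if $m=0$. So $u_0^2$ divides $g$. In the same way, using the variables $u_m$, $c_m$, we see that $v_{m+1}^2$ divides $g$ if $n_{m+1}=1$. Hence $f$ divides $g$ in $\overline\CP$. The quotient has degree zero, which proves the claim and the reducedness.

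For each $\phi$, choose a polynomial $\psi$ of the same degree which is not divisible by $\phi$. For $c_i$ and $c_i'$ we take $c_i'$ and $c_i$. For the other $\phi$ such a $\psi$ exists because there are at least two variables. Then $f\psi/\phi\in\overline D$ lies in all the other primes, but not in $\mathfrak p_\phi$. So the intersection is irredundant.
\end{proof}

This proves Proposition \ref{input}(ii) when $n_0,n_{m+1}\geq1$. Every component passes through the origin, where $w=1$. Therefore $\Spec(\overline R)$ has
\[
|\Phi|=2m+\sigma(n_0)+\sigma(n_{m+1})
\]
irreducible components when $q_0$ and $q_{m+1}$ are nondegenerate. Their equations are as follows.

\begin{Proposition}
The ideal $\mathfrak p_\phi$ is generated by the entries of:
\begin{itemize}
\item[(i)] the $Z_{il}$ with $i<j<l$, if $\phi=c_j$;
\item[(ii)] the $\widetilde Z_{il}$ with $i<j<l$, if $\phi=c_j'$;
\item[(iii)] $(Z^{(0)})^tS_0Z^{(0)}$ if $\phi=q_0(u_0)$, and $Z^{(m)}S_{m+1}(Z^{(m)})^t$ if $\phi=q_{m+1}(v_{m+1})$;
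\item[(iv)] $\ell^tZ^{(0)}$ if $\phi=\ell^tu_0$, and $Z^{(m)}\ell$ if $\phi=\ell^tv_{m+1}$, where $\ell$ is a constant vector.
\end{itemize}
\end{Proposition}

\begin{proof}
The ideal $\mathfrak p_\phi$ is spanned by the products $\phi g$, where $g$ is a monomial of degree $-\deg\phi$. In case (i), $c_jg$ is a product of entries of $Z$, and one of them contains $c_j$. Case (ii) follows by applying the graded automorphism $c_i\mapsto c_i'$ of $\overline\CP$. If $\phi=q_0(u_0)$, write $u_{0,1}^2g$ as a product of entries of $Z$. Two of the factors have the form $u_{0,1}g_1$ and $u_{0,1}g_2$. Then $q_0(u_0)g_1g_2$ is an entry of $(Z^{(0)})^tS_0Z^{(0)}$, and it divides $\phi g$ in $\overline D$. For $\phi=\ell^tu_0$ we factor $u_{0,1}g$ instead. The argument for $v_{m+1}$ is the same.
\end{proof}

\section{Comparison with the Local Model}\label{comparison}

In this section $n_0$ and $n_{m+1}$ are arbitrary. We use Proposition \ref{input}, whose proof in Section \ref{remaining} does not depend on the present section.

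\begin{proof}[Proof of Theorem \ref{main}]
We first base change all schemes and rings to $\CO$, without changing the notation. By Lemma \ref{stab}, (L1) and (L2), there is a $\breve K$-equivariant morphism
\[
\rho:\Mloc\longrightarrow Y=Y_0\times\cdots\times Y_m.
\]
On the generic fiber, its $j$-th component is $[x]\mapsto x\Cl(V)$, or the identity if $j$ is hyperspecial.

By (L3) and Lemma \ref{stab}, the $j$-th component of $\rho(g\breve K)$ determines $g\breve K_j$. So $\rho$ is injective on $k$-points, by \eqref{inter}. The locus where $\rho$ is not quasi-finite is closed and misses the special fiber. It is therefore empty, and the proper morphism $\rho$ is finite.

Let $M'$ be the scheme-theoretic image of the integral scheme $\Mloc$. Then $M'\cap\prod_jY_j^\circ=\Spec(R')$, where $R'\subset\breve F(Q)$ is generated over $\CO$ by the coordinates of the image of the generic point. Lemmas \ref{graph} and \ref{regular} give
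\[
\mathcal B\subset R'\subset C_{(s)}.
\]
By Proposition \ref{input}(i), $R'[w^{-1}]=C_{(s)}[w^{-1}]$. Thus $U$ is an open subscheme of $M'$, and $\Mloc\to M'$ is birational. Now $U$ is flat over $\CO$, its generic fiber is open in $Q$, and its special fiber is reduced. By Serre's criterion $U$ is normal. Hence the finite birational morphism $\rho^{-1}(U)\to U$ is an isomorphism, and we may regard $U$ as an open subscheme of $\Mloc$.

By Lemma \ref{regular}, $\rho(o)$ is the origin of $\prod_jY_j^\circ$. Its components at the indices that are not hyperspecial are fixed by $\breve K$. If $n_0,n_{m+1}\geq1$, the injectivity of $\rho$ shows that $\breve K$ fixes $o$. In general, we perturb $\alpha$ as follows. If $n_0=0$, slightly decrease $\nu_r$ for the first basis vector $e_r$ of $L_1$. If $n_{m+1}=0$, slightly increase $\nu_r$ for the last basis vector $e_r$ of $L_m$. These two vectors are distinct when both cases occur. The balls of the new norm include those of $\alpha$, and also $\CO\varepsilon_j+\pi\Lambda_j$ for each hyperspecial $j$. So its parahoric subgroup lies in $\breve K$ and fixes $\rho(o)$. It therefore fixes $o$. By (L4), $o$ lies in the closure of every orbit.

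The complement of $\bigcup_{g\in\breve K}gU$ in $\Mloc$ is closed, is stable under $\breve K$, and does not contain $o$. Its special fiber is therefore empty, and by properness the translates $gU$ cover $\Mloc$. By Lemma \ref{action}, the open immersion $U\subset\CX$ gives open immersions $gU\to\CX$, all compatible with the identity of $Q$. Since $\CX$ is separated, they glue to a morphism $\Mloc\to\CX$. This is a proper local isomorphism, so it is finite \'etale. It is also birational and $\CX$ is integral, so it is an isomorphism.

Finally, both schemes come from flat separated $\CO_F$-schemes. The two pullbacks of the isomorphism to $\CO\otimes_{\CO_F}\CO$ agree on the generic fiber, which is schematically dense. Hence they agree, and the isomorphism descends to $\CO_F$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}]
Theorem \ref{thmB} is contained in Theorem \ref{main}, and Theorem \ref{thmA} follows by adding Theorem \ref{simpler}. The translates of $U$ cover $\Mloc\otimes\CO$, so reducedness and the Cohen--Macaulay property can be checked on $U$. As $\mathcal G\otimes k$ is connected, every component of the geometric special fiber is stable under it, and so contains $o$. Thus the components can be counted on $U$ too. The first part of Theorem \ref{thmC} now follows from Sections \ref{special} and \ref{remaining}. For the second part, note that $f$ and the minors lie in the square of the ideal generated by the entries of $Z$.
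\end{proof}

\section{The Remaining Cases}\label{remaining}

Suppose that $n_0n_{m+1}=0$, so that $m\geq1$. The matrix $E$ is empty. We take $w=1$ and $U=\Spec(C_{(s)})$.

\begin{Theorem}\label{thmrest}
{\rm (a)} If $m=1$ and $n_0=n_2=0$, then
\[
U\cong\mathbb A^{d-3}\times\Spec\big(\CO_F[z,z']/(zz'-\pi)\big).
\]

{\rm (b)} Otherwise, modify the sequence $(n_0,\ldots,n_{m+1})$ as follows. If $n_0=0$, replace its first two terms by the single term $n_1+1$. If $n_{m+1}=0$, replace its last two terms by the single term $n_m+1$. Give each new end block the quadratic form $z\mapsto z_1z_2$, and form $D$ and $f$ from the modified data. Then
\[
U\cong\mathbb A^{e}\times\Spec\big(D/(f+\pi)\big),
\]
where the first modification contributes $n_1-1$ to $e$, and the second contributes $n_m-1$.

In both cases Proposition \ref{input} holds. Hence $U$ is an open subscheme of $\Mloc$ which meets every orbit.
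\end{Theorem}

For odd $p$, case (a) is the semi-stable example of Faltings, see \cite{HPR} and \cite[\S1]{PaZa}.

\begin{proof}
We use $C'$ and $\Xi'$ as in Section \ref{reduction}.

(a) Here $\deg s_0=h-\xi_1$ and $\deg s_1=h$ form a basis of $\Xi$, so $C_{(s)}=C'$. In $C'$ we have $y_{-1,1}=y_{1,n_1}=1$. The relations are $y_{-1}^ty_1=0$, which eliminates $y_{1,1}$, and $\delta_1\delta_{-1}=\pi$. The $d-3$ remaining entries of $y_{\pm1}$ are entries of $B_0$ or $B_1$. So are $\delta_1=x_{-1,1}/x_{1,n_1}$ and $\delta_{-1}=\pi x_{1,n_1}/x_{-1,1}$. This proves (a), and Proposition \ref{input} in this case.

(b) We follow the proof of Theorem \ref{simpler}, with the following changes at the ends.

If $n_0=0$, then $y_{-1,1}=\eta_1=1$ in $C'$, and \eqref{C2} for $i=1$ reads $y_{-1}^ty_1=\delta_{-1}$. We use it to eliminate $y_{1,1}$, and we put
\[
u_1=(\delta_1,\ \delta_{-1},\ y_{1,2},\ldots,y_{1,n_1})^t.
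\]
The variables $y_{-1,r}$ with $r\geq2$ have degree zero. All entries of $u_1$ have degree $\lambda_1=\deg y_1$. For $\delta_{-1}$ this follows from the relation, and for $\delta_1$ from $\Delta_{-1}=\delta_1\Delta_1$.

If $n_{m+1}=0$, then $y_{m,n_m}=\eta_{m-1}=1$ in $C'$, and \eqref{C2} for $i=m$ reads $y_{-m}^ty_m=-\delta_m$. We use it to eliminate $y_{-m,n_m}$, and we put
\[
v_m=(-\delta_m,\ \delta_{-m},\ y_{-m,1},\ldots,y_{-m,n_m-1})^t.
\]
The variables $y_{m,r}$ with $r<n_m$ have degree zero. All entries of $v_m$ have degree $\deg y_{-m}=-\lambda_{m-1}$. For $\delta_m$ this follows from the relation, and for $\delta_{-m}$ from $\Delta_m=1$ and $\Delta_{-m}\delta_{-m}=\pi$.

The other variables are named and eliminated as before. The $\lambda_j$ with $j$ not hyperspecial generate $\Xi'$, and their number is ${\rm rank}(\Xi)-(m+1)$. So they form a basis, the $\deg s_j$ are independent, and $C_{(s)}=C_0'$. The only relation left is \eqref{C4}, and it reads $f+\pi=0$ for the modified data. Thus $C'$ is a polynomial ring in $e$ variables of degree zero over $\CP/(f+\pi)$. Lemma \ref{ladder} gives the stated form of $U$, and Proposition \ref{reduced} gives Proposition \ref{input}(ii).

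It remains to see that $C_{(s)}=\mathcal B$. The $e$ free variables are entries of $B_0$ or $B_m$. For $i$ not hyperspecial, \eqref{Xj} shows that $B_i=(\pi x_N/\Delta_{-i-1})\otimes(x_P/\Delta_i)$ in $C'$. Consider the linear spans of the coordinates of these two factors over the polynomial ring in the free variables. We claim that the second span contains the entries of $u_i$, and that the first contains those of $c_{i+1}\cdots c_{l-1}v_l$ for $l>i$. Only the new end vectors need checking. If $n_0=0$ and $i=1$, the second span contains the entries of $y_1$, hence $\delta_{-1}=y_{-1}^ty_1$, and also $x_{-1,1}/\Delta_1=\delta_1$. If $n_{m+1}=0$, the first span contains the entries of $c_{i+1}\cdots c_{m-1}y_{-m}$, hence $c_{i+1}\cdots c_{m-1}\delta_m$, and also
\[
\pi x_{m,n_m}/\Delta_{-i-1}=c_{i+1}\cdots c_{m-1}\delta_{-m}.
\]
This proves the claim. So all entries of $Z$ lie in $\mathcal B$, and Proposition \ref{input}(i) follows.
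\end{proof}

In case (a), the geometric special fiber of $U$ is reduced and Cohen--Macaulay, with $2=2m$ components. In case (b), Proposition \ref{reduced} applies. Each modification removes one pair $c_i,c_i'$ from $\Phi$ and adds the two factors of $z_1z_2$. The number of components is therefore again $2m+\sigma(n_0)+\sigma(n_{m+1})$. This completes the proof of Theorem \ref{thmC}.

\end{document}
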